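\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\El}{\mathcal{E}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\title[Rigidity of frameworks on ellipsoids]{Rigidity of frameworks on ellipsoids and other surfaces without continuous symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bar-joint frameworks in Euclidean space whose vertices slide on a fixed surface. On every connected analytic surface without continuous symmetry, a generic framework is minimally rigid exactly when its graph is $(2,0)$-tight and contains no $K_5$. This settles the case left open by Nixon, Owen and Power, which includes the triaxial ellipsoids. On these ellipsoids we also characterize generic global rigidity for graphs with at least seven vertices. We use the fact that normal displacements of points on a quadric act on distances as scale factors.
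\end{abstract}

\maketitle

\section{Introduction}

A basic question of rigidity theory is which systems of bars hold their joints in place. For generic joints in the plane, Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman} answered it by counting edges. For generic joints in space an answer was completed only recently \cite{CJT,Graver}. Between the two lies the setting where the joints slide on a given surface $S\subset\R^3$ and the bars are straight chords.

Nixon, Owen and Power showed that this problem is governed by the number $k$ of independent Killing fields tangent to $S$. They characterized generic rigidity on circular cylinders \cite{NOP12} and on irreducible algebraic surfaces with $k=1$ \cite{NOP14}. Planes and spheres obey Laman's count. The case $k=0$, which contains most surfaces, was left open. Here a minimally rigid graph can be $4$-regular, so that there is no vertex of degree three to start an induction. Moreover $K_5$ satisfies the count without being rigid. The expected answer for the ellipsoid is stated as an open problem by Deniz, Guler and Nixon \cite{DGN}.

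The closest earlier result is due to Cruickshank, Guler, Jackson and Nixon \cite{CGJN}, who treated joints constrained to planes that are chosen generically and independently of each other. It does not apply to a fixed surface, where each plane is determined by its point of contact. On an ellipsoid the joints are not even generic in space, since they all lie on one quadric.

\begin{definition}
A connected real-analytic surface $S\subset\R^3$ is \textbf{asymmetric} if no non-zero Killing field $x\mapsto a+b\times x$ is everywhere tangent to it. A graph is \textbf{sparse} if it contains no $K_5$ and every set $X$ of vertices spans at most $2|X|$ edges. A \textbf{circuit} is a graph that is not sparse although all its proper subgraphs are.
\end{definition}

We prove that the expected answer holds on every asymmetric surface. This completes the classification for irreducible algebraic surfaces (Table \ref{tab:types}).

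\begin{theorem}[Rigidity on asymmetric surfaces]\label{thm:local}
A graph $G=(V,E)$ is independent on an asymmetric surface if and only if it is sparse. Hence a generic realization of $G$ on such a surface is infinitesimally rigid if and only if $G$ has a sparse spanning subgraph with $2|V|$ edges.
\end{theorem}

\begin{table}[h]
\caption{Minimally rigid simple graphs, apart from small complete graphs. A graph is $(2,k)$-tight if $|E|=2|V|-k$ and $|E'|\le 2|V'|-k$ for all subgraphs with an edge.}\label{tab:types}
\begin{tabular}{c|c|c|c}
$k$ & Examples & Graphs & Reference\\ \hline
3 & plane, sphere & $(2,3)$-tight & \cite{PG,Laman,NOP12}\\
2 & circular cylinder & $(2,2)$-tight & \cite{NOP12}\\
1 & circular cone, torus, spheroid & $(2,1)$-tight & \cite{NOP14}\\
0 & triaxial ellipsoid & $(2,0)$-tight without $K_5$ & Theorem \ref{thm:local}
\end{tabular}
\end{table}

A realization on $S$ is \emph{globally rigid} if every realization on $S$ with the same edge lengths is congruent to it. In the plane, Hendrickson's necessary conditions of connectivity and redundant rigidity \cite{Hendrickson} are sufficient \cite{Connelly,JJ}. Jackson, McCourt and Nixon \cite{JMN} obtained the corresponding necessary conditions on cylinders, cones and ellipsoids. Jackson and Nixon proved their sufficiency on the cylinder \cite{JN}. On the ellipsoid they are not sufficient (Example \ref{ex:bowtie}), and the correct condition is the following.

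\begin{theorem}[Global rigidity on ellipsoids]\label{thm:global}
Let $G$ be a graph with at least seven vertices. A generic realization of $G$ on an ellipsoid with three distinct axes is globally rigid if and only if $G$ is connected and each vertex lies in a circuit with at least seven vertices.
\end{theorem}

Our approach is related to an observation of Lam and Pinkall \cite{LP}: for points on a sphere, the normal component of an infinitesimal deformation acts on the edge lengths as a conformal scale factor. We apply an analogous formula to all quadrics through the neighbors of a vertex. A deformation of four neighbors then selects a quadric, and the vertex can follow them only by lying on this quadric and taking the opposite scale factor. This gives explicit equations for vertices of degree four. The resulting motions are those known for complete bipartite frameworks \cite{BolkerRoth,W84}.

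Section \ref{sec:notation} fixes the notation and Section \ref{sec:quadrics} treats scale factors on quadrics. In Section \ref{sec:three} we reduce Theorem \ref{thm:local} to $4$-regular graphs, which are handled in Section \ref{sec:four}. Section \ref{sec:ellipsoid} studies pairs of realizations on an ellipsoid, and Theorem \ref{thm:global} is proved in Section \ref{sec:global}. We close with examples and open questions.

\section{Notation}\label{sec:notation}

Throughout, $S$ is an asymmetric surface and $\nu$ is its unit normal, whose sign will not matter. Graphs have no multiple edges, and $N(v)$ is the set of neighbors of a vertex $v$.

As in \cite{ST,CGJN}, the induction is easier if vertices may carry \emph{loops}, and we prove the first statement of Theorem \ref{thm:local} in this generality. A loop counts as one edge in $|E|$ and in the definition of sparse graphs. It adds one to the degree of its vertex. A set $X$ of vertices is \emph{tight} if it spans exactly $2|X|$ edges. In a sparse graph a union of tight sets is tight, because the number of spanned edges is supermodular.

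\begin{definition}
A \textbf{realization} of $G=(V,E)$ is a map $f:V\to S$, together with a vector $m_\ell\in\R^3$ for each loop $\ell$. The \textbf{strain} of a pair of vertices under $\dot f:V\to\R^3$ is
\[
\eta_{ij}(\dot f):=\langle \dot f_j-\dot f_i,\,f_j-f_i\rangle .
\]
We call $\dot f$ a \textbf{flex} if each $\dot f_i$ is tangent to $S$ at $f_i$, the strain of every edge vanishes, and $\langle\dot f_i,m_\ell\rangle=0$ for every loop $\ell$ at $i$. The space of flexes is denoted by $\Phi(G)$. The realization is \textbf{infinitesimally rigid} if $\Phi(G)=0$.
\end{definition}

We always have $\dim\Phi(G)\geq 2|V|-|E|$. The realizations form a connected analytic manifold, so $\dim \Phi(G)$ is minimal almost everywhere. Up to Section \ref{sec:four}, \emph{generic} means almost every.

\begin{definition}
A graph is \textbf{independent} if $\dim\Phi(G)=2|V|-|E|$ for generic realizations. Otherwise it is \textbf{dependent}.
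\end{definition}

A dependent graph satisfies $\dim\Phi(G)>2|V|-|E|$ at every realization. Independent graphs are sparse: the edges spanned by $X$ involve only $2|X|$ unknowns, and the ten strains of five points in $\R^3$ are linearly dependent.

\begin{lemma}\label{lem:generic}
A generic realization has the following properties.
\begin{enumerate}
\item Any four of its points are affinely independent.
\item The vectors $\nu(f_i)$, $f_j-f_i$, $f_k-f_i$ are linearly independent for distinct $i,j,k$.
\item No non-zero Killing field is tangent to $S$ at six of its points.
\end{enumerate}
\end{lemma}
\begin{proof}
Each property says that an analytic determinant is non-zero, so one example suffices. For (1), note that $S$ is not planar. For (2), take $f_j,f_k$ near $f_i$ in independent directions. For (3), the functions $\langle\xi,\nu\rangle$ with $\xi$ a Killing field form a six-dimensional space, so evaluation at six suitable points is injective on it.
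\end{proof}

\section{Scale factors on quadrics}\label{sec:quadrics}

By a \emph{quadric} we mean a real polynomial $Q$ on $\R^3$ of degree at most two. It satisfies
\begin{equation}\label{eq:trapezoid}
\langle\nabla Q(x)+\nabla Q(y),\,x-y\rangle=2Q(x)-2Q(y).
\end{equation}
If $Q(f_i)=Q(f_j)=0$, it follows that the normal deformation $\dot f=u\,\nabla Q(f)$ has strain
\begin{equation}\label{eq:scale}
\eta_{ij}(\dot f)=-(u_i+u_j)\,\langle\nabla Q(f_i),\,f_j-f_i\rangle .
\end{equation}
For $Q=(|x|^2-1)/2$ the right side is $\frac{u_i+u_j}{2}|f_j-f_i|^2$. This is the formula of \cite{LP}, which exhibits $u$ as a conformal scale factor. On any quadric, an edge whose ends have opposite scale factors keeps its length. Up to Killing fields, all isometric deformations of a star with four edges arise in this way.

\begin{proposition}\label{prop:star}
Let $f_1,\dots,f_4\in\R^3$ be affinely independent and let $\dot f_1,\dots,\dot f_4\in\R^3$. There is a unique pair of a Killing field $\xi$ and a quadric $Q$ such that
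\[
Q(f_i)=0,\qquad \dot f_i=\xi(f_i)+\nabla Q(f_i)\qquad (i=1,\dots,4).
\]
Two vectors $x,\dot x\in\R^3$ satisfy $\langle\dot x-\dot f_i,\,x-f_i\rangle=0$ for all $i$ if and only if
\[
Q(x)=0,\qquad \dot x=\xi(x)-\nabla Q(x).
\]
\end{proposition}
\begin{proof}
The pairs $(\xi,Q)$ with $Q(f_i)=0$ form a space of dimension $12$. If the affine field $\xi+\nabla Q$ vanishes at the four points, it vanishes identically. Its symmetric part is the Hessian of $Q$, so $Q$ is affine and thus zero. Then $\xi=0$ too. This proves the first claim.

Write $\dot x=\xi(x)-\nabla Q(x)+w$. Equation \eqref{eq:trapezoid} gives
\[
\langle\dot x-\dot f_i,\,x-f_i\rangle=-2Q(x)+\langle w,\,x-f_i\rangle .
\]
The right side is an affine function of $f_i$. It vanishes at all four points exactly when $w=0$ and $Q(x)=0$.
\end{proof}

We shall meet quadrics that intersect $S$ orthogonally at prescribed points.

\begin{lemma}\label{lem:orthogonal}
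For six generic points of $S$, the only quadric with $Q=\langle\nabla Q,\nu\rangle=0$ at all six is $Q=0$.
\end{lemma}
\begin{proof}
Otherwise every six points admit a solution of norm one. Near a point with non-zero second fundamental form, write $S$ as a graph $z=h(x,y)$, where $h$ vanishes to order exactly two at the origin. Take six points $w_i\in\R^2$ on no conic, and consider the points of $S$ above $\varepsilon w_i$. As $\varepsilon\to0$, a subsequence of the solutions converges to some $Q\neq0$. By interpolation, the Taylor polynomials of degree two of
\[
Q(x,y,h)\quad\text{and}\quad (Q_z-h_xQ_x-h_yQ_y)(x,y,h)
\]
vanish at the origin. In particular $Q(0)=0$ and $\nabla Q(0)=0$. The quadratic terms of the first function then give $Q=z(\alpha x+\beta y+\gamma z)$. The linear terms of the second give $\alpha=\beta=0$, and its quadratic terms give $\gamma=0$. This is a contradiction.
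\end{proof}

\section{Vertices of degree three}\label{sec:three}

Let $T$ be a set of three vertices in generic position on $S$, with tangent vectors $\dot f_t$. A new vertex at $x\in S$ that is joined to $T$ needs a velocity $\dot x\in\R^3$ with
\begin{equation}\label{eq:tripod}
\langle\dot x,\nu(x)\rangle=0,\qquad \langle\dot x,\,x-f_t\rangle=\langle\dot f_t,\,x-f_t\rangle\quad(t\in T).
\end{equation}

\begin{definition}
The \textbf{obstruction} $\tau_T(x)$ is the determinant of the augmented $4\times4$ matrix of \eqref{eq:tripod}. We regard it as a linear functional of $\dot f$.
\end{definition}

The obstruction depends analytically on $x$. It vanishes on $\dot f$ if \eqref{eq:tripod} is solvable, and the converse holds for $x$ outside the plane of $T$. We study it by moving $x$ towards a vertex of $T$. Such limits are also used in \cite{NOP14}.

\begin{lemma}\label{lem:tau}
Let $T=\{a,b,c\}$.
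\begin{enumerate}
\item We have $\tau_T(f_a)=0$. The directional derivatives of $\tau_T$ at $f_a$ span the same space of functionals as $\eta_{ab}$ and $\eta_{ac}$.
\item Suppose that $\dot f$ agrees on $T$ with a Killing field $\xi$ and that $x$ is outside the plane of $T$. Then $\tau_T(x)(\dot f)=0$ if and only if $\xi(x)$ is tangent to $S$.
\item If $\tau_T(x)(\dot f)=0$ for all $x\in S$, then $\dot f$ vanishes on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $x$ near $f_a$, the three equations in \eqref{eq:tripod} that do not involve $a$ have a unique solution $\dot x(x)$, by Lemma \ref{lem:generic}(2). Up to a non-vanishing factor independent of $\dot f$, the obstruction equals $\langle\dot x(x)-\dot f_a,\,x-f_a\rangle$. Its derivative at $f_a$ in a tangent direction $w$ is $\langle y,w\rangle$, where $y=\dot x(f_a)-\dot f_a$. The tangent vector $y$ is determined by
\[
\langle y,\,f_b-f_a\rangle=\eta_{ab}(\dot f),\qquad \langle y,\,f_c-f_a\rangle=\eta_{ac}(\dot f).
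\]

(2) The only solution of the three edge equations is $\dot x=\xi(x)$.

(3) By (1) all three strains in $T$ vanish, so $\dot f$ agrees on $T$ with a Killing field. By (2) this field is tangent to $S$ on a dense set. Hence it is zero.
\end{proof}

From here to the end of Section \ref{sec:four} we assume that some sparse graph is dependent, and we let $n$ be the least number of vertices of such a graph. A \emph{minimal counterexample} is a sparse dependent graph on $n$ vertices whose proper subgraphs are independent.

\begin{proposition}\label{prop:regular}
Every minimal counterexample is connected, $4$-regular and without loops.
\end{proposition}
\begin{proof}
Let $G$ be a minimal counterexample. It is connected, since a disjoint union of independent graphs is independent. Suppose that a vertex $v$ has degree at most three. The graph $H=G-v$ is independent, and we fix a generic realization of it. For generic data at $v$, any two constraints at $v$ are independent conditions on $\dot f_v$. If the degree were at most two, $G$ would therefore be independent.

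So the degree is three and the restriction $\Phi(G)\to\Phi(H)$ is injective. As $G$ is dependent, we have $\dim\Phi(G)\geq\dim\Phi(H)$. Thus every $\dot f\in\Phi(H)$ extends to $G$, for almost every position $f_v$ and almost all vectors of the loops at $v$.

We claim that $\dot f$ vanishes on $N(v)$. If $v$ has no loop, this is Lemma \ref{lem:tau}(3). If $v$ has a loop $\ell$, the other two constraints determine $\dot f_v$. This vector is orthogonal to almost every $m_\ell$, so it is zero. For $a\in N(v)$ we get $\langle\dot f_a,\,x-f_a\rangle=0$ for all $x\in S$, and hence $\dot f_a=0$.

Consequently, adding a loop at any $a\in N(v)$ makes $H$ dependent. By the choice of $n$ the resulting graph is not sparse, so $a$ lies in a tight set of $H$. The union $X$ of these sets is tight. Then $X\cup\{v\}$ spans $2|X|+3$ edges of $G$, which is impossible.

All degrees are thus at least four. Their sum is $2|E|$ minus the number of loops, and $2|E|\le 4n$. The claim follows.
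\end{proof}

\section{Vertices of degree four}\label{sec:four}

Let $G=(V,E)$ be a minimal counterexample. It has $2n$ edges and is dependent, so it has a non-zero flex.

\begin{lemma}\label{lem:count}
Let $v\in V$.
\begin{enumerate}
\item If two new edges within $N(v)$ are added to $G-v$ and no $K_5$ arises, then their strains are linearly independent on $\Phi(G-v)$.
\item Some flex of $G$ is non-zero at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-empty proper subset $X\subset V$ spans $2|X|-d(X)/2$ edges, where the number $d(X)$ of edges leaving $X$ is even and positive.

(1) If $X\subset V\setminus\{v\}$ contains both new edges, it contains at least three neighbors of $v$, so $d(X)\geq4$. Hence the new graph is sparse. It has fewer than $n$ vertices and is therefore independent.

(2) Delete an edge $e$ and add a loop at $v$. The resulting graph is sparse. It has no $4$-regular subgraph without loops, so it is independent by Proposition \ref{prop:regular}. Thus some flex of $G-e$ is non-zero at $v$. By minimality, $\Phi(G-e)=\Phi(G)$.
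\end{proof}

Proposition \ref{prop:star}, applied to $N(v)$, assigns a pair $(\xi,Q)$ linearly to each $\dot f\in\Phi(G-v)$. The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $a\in N(v)$ and $T=N(v)\setminus\{a\}$. Suppose that two vertices $b,c\in T$ are not adjacent to $a$, and that $G-v+ab+ac$ contains no $K_5$. Then every $\dot f\in\Phi(G-v)$ satisfies
\[
\langle\nabla Q(f_a),\nu(f_a)\rangle=0\qquad\text{and}\qquad \tau_T(f_a)(\dot f)=0 .
\]
\end{lemma}
\begin{proof}
For $x\in S$ consider the two functionals on $\Phi(G-v)$ given by
\[
q_x(\dot f)=Q(x),\qquad l_x(\dot f)=\langle\xi(x)-\nabla Q(x),\,\nu(x)\rangle .
\]
When $v$ is placed at $x$, Proposition \ref{prop:star} identifies $\Phi(G)$ with their common kernel. Since $\dim\Phi(G-v)=2$ and $\Phi(G)\neq0$, we obtain
\begin{equation}\label{eq:wedge}
q_x\wedge l_x=0\qquad\text{for all }x\in S.
\end{equation}

Define $g:\Phi(G-v)\to\R^3$ by $g(\dot f)=\nabla Q(f_a)$. Equation \eqref{eq:scale} gives
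\begin{equation}\label{eq:gradient}
\eta_{at}=-2\langle g,\,f_t-f_a\rangle\qquad(t\in T).
\end{equation}
By Lemma \ref{lem:count}(1), $g$ has rank at least two.

At $x=f_a$ we have $q_x=0$. We also have $l_x=-2\langle g,\nu\rangle$ there, because $\dot f_a=\xi(f_a)+\nabla Q(f_a)$ is tangent. Differentiating \eqref{eq:wedge} at $f_a$ yields $\langle g,w\rangle\wedge\langle g,\nu\rangle=0$ for every tangent vector $w$. If $\langle g,\nu\rangle$ were non-zero, $g$ would have rank one. This proves the first claim.

It follows that $\dot x=\xi(f_a)-\nabla Q(f_a)$ is tangent to $S$. By Proposition \ref{prop:star} it solves \eqref{eq:tripod} at $x=f_a$, which gives the second claim.
\end{proof}

\begin{proposition}\label{prop:noK4}
The graph $G$ contains no $K_4$.
\end{proposition}
\begin{proof}
Suppose that $K\subset V$ spans a $K_4$. By Lemma \ref{lem:count}(2), there is a flex $\dot f$ that agrees on $K$ with a non-zero Killing field $\zeta$. Let $a\notin K$ be adjacent to $v\in K$. We claim that $\zeta$ is tangent to $S$ at $f_a$.

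If $a$ has three neighbors in $K$, then $\zeta(f_a)=\dot f_a$ and we are done. Otherwise write $T=K\setminus\{v\}=\{b,c,d\}$ with $b,c$ not adjacent to $a$. A $K_5$ in $G-v+ab+ac$ would contain a new edge, say $ab$. It would then consist of $b$ and its four neighbors, among them $d$. But $d$ has degree three in that graph. So Lemma \ref{lem:key} applies, and the claim follows from Lemma \ref{lem:tau}(2).

As $G$ contains no $K_5$, at least two vertices outside $K$ are adjacent to $K$. Thus $\zeta$ is tangent to $S$ at six points, contrary to Lemma \ref{lem:generic}(3).
\end{proof}

The first case in the next proof corresponds to Whiteley's vertex splitting \cite{W90}.

\begin{proposition}\label{prop:notriangle}
The graph $G$ contains no triangle.
\end{proposition}
\begin{proof}
Suppose that an edge $va$ lies in exactly one triangle $vad$, and write $N(v)=\{a,b,c,d\}$. Since $G$ has no $K_4$, the graph $G-v+ab+ac$ has no $K_5$. By Lemma \ref{lem:key} and \eqref{eq:gradient}, the image of $g$ is orthogonal to both $\nu(f_a)$ and $f_d-f_a$. This is impossible, as $g$ has rank at least two.

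Hence no edge lies in exactly one triangle. If a vertex lies in a triangle, its neighbors span a triangle-free graph that has an edge but no vertex of degree one. This graph is a $4$-cycle. By connectedness the same holds at every vertex. So $G$ is the graph of a closed triangulated surface of Euler characteristic $n/3$, which forces $G$ to be the octahedron.

By Lemma \ref{lem:generic}(3), Euclidean motions move the generic sextuples on $S$ through an open subset of $(\R^3)^6$. Almost every octahedron in space is infinitesimally rigid \cite{Gluck}. So every flex of $G$ comes from a Killing field, which is zero by Lemma \ref{lem:generic}(3). This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:noK44}
The graph $G$ is not $K_{4,4}$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:star}, a flex of $K_{4,4}$ equals $\xi+\nabla Q$ on one side and $\xi-\nabla Q$ on the other, where $Q$ vanishes at all eight points. Lemma \ref{lem:key} applies to every edge in both directions, so $\langle\nabla Q,\nu\rangle$ vanishes at these points too. Lemma \ref{lem:orthogonal} gives $Q=0$, and then Lemma \ref{lem:generic}(3) gives $\xi=0$.
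\end{proof}

For the remaining graphs we carry the identity $\tau_T(f_a)=0$ along a path, deleting each vertex as we leave it.

\begin{proof}[Proof of Theorem \ref{thm:local}]
It remains to exclude a triangle-free minimal counterexample $G\neq K_{4,4}$. Fix a vertex $v$. If every three of its neighbors had four common neighbors, all four would have the same neighborhood and $G$ would be $K_{4,4}$. So there is $a\in N(v)$ such that the set $Z$ of common neighbors of $T=N(v)\setminus\{a\}$ in $G-v$ has at most two elements.

Call a pair $(H,u)$ \emph{obstructed} if
\begin{itemize}
\item $H$ is an induced subgraph of $G-v$ containing $T$,
\item $u\notin T\cup Z$ is a vertex of $H$ of degree at most three, and
\item $\tau_T(f_u)$ vanishes on $\Phi(H)$ for generic realizations.
\end{itemize}
By Lemma \ref{lem:key}, the pair $(G-v,a)$ is obstructed. Choose an obstructed pair with $H$ as small as possible. We fix a generic realization of $H-u$ and vary the position $x$ of $u$.

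Suppose that $u$ has degree at most two in $H$. Every flex of $H-u$ extends to $H$ for almost all $x$, so it is annihilated by every $\tau_T(x)$. By Lemma \ref{lem:tau}(3) it vanishes on $T$. Then all flexes of $G$ vanish on $T$, contrary to Lemma \ref{lem:count}(2).

So the set $M$ of neighbors of $u$ in $H$ has three elements. For almost all $x$, a flex of $H-u$ annihilated by $\tau_M(x)$ extends to $H$, and hence is annihilated by $\tau_T(x)$. Therefore
\begin{equation}\label{eq:walk}
\tau_M(x)\wedge\tau_T(x)=0\quad\text{on }\Phi(H-u)\quad\text{for all }x\in S.
\end{equation}
The set $M$ cannot meet both $T$ and $Z$, since $G$ has no triangle. We also have $M\neq T$ and $|Z|\le2$. Thus there is a vertex $u'\in M\setminus(T\cup Z)$.

By Lemmas \ref{lem:tau}(1) and \ref{lem:count}(1), $\tau_M$ vanishes at $f_{u'}$, and its derivatives there span a two-dimensional space of functionals on $\Phi(H-u)$. Differentiating \eqref{eq:walk} shows that $\tau_T(f_{u'})$ has zero wedge product with every element of this space. Hence $\tau_T(f_{u'})$ vanishes on $\Phi(H-u)$. So $(H-u,u')$ is obstructed, contrary to the choice of $H$.
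\end{proof}

\section{Pairs of points on an ellipsoid}\label{sec:ellipsoid}

From now on the surface is
\[
\El=\{F=0\},\qquad F(x)=\langle x,Ax\rangle-1,
\]
where $A$ is diagonal with three distinct positive entries. Its symmetry group $\Gamma$ consists of the eight diagonal matrices with entries $\pm1$.

We compare realizations by transcendence degrees, as was done in the plane in \cite{JJS}. All fields are subfields of $\R$ containing the field $k_0$ generated by the entries of $A$. We write $\bar k$ for the algebraic closure of $k$ in $\R$, and $\td(\,\cdot\,/k)$ for the transcendence degree over $k$. The field is omitted when it is $k_0$. A realization is now called \textbf{generic} if $\td(f)=2|V|$.

\begin{definition}
Two points $(x,x')$ and $(y,y')$ of $\El\times\El$ are \textbf{compatible} if $|x-y|=|x'-y'|$.
\end{definition}

\begin{lemma}\label{lem:affine}
Let $x\mapsto Bx+\beta$ map $\El$ onto itself. If $(x,Bx+\beta)$ is compatible with a fixed point $(a,a')$ for all $x\in\El$, then $B\in\Gamma$, $\beta=0$ and $a'=Ba$.
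\end{lemma}
\begin{proof}
We have $\beta=0$ and $B^TAB=A$, and so $BA^{-1}B^T=A^{-1}$. Moreover $|x-a|^2-|Bx-a'|^2=\lambda F(x)$ for some $\lambda$. The quadratic terms give $I-B^TB=\lambda A$, whence
\[
3\lambda=\tr A^{-1}-\tr(BA^{-1}B^T)=0 .
\]
Thus $B$ is orthogonal and lies in $\Gamma$. The linear terms give $a=B^Ta'$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $(a_i,a_i')\in\El\times\El$, $i=1,2,3$, have coordinates in $k$. Assume that each of the triples $(a_i)$ and $(a_i')$ spans a plane that is not a coordinate plane. If $(x,x')$ is compatible with all three points and $\td(x,x'/k)\geq2$, then there is $\gamma\in\Gamma$ with $x'=\gamma x$ and $a_i'=\gamma a_i$.
\end{lemma}
\begin{proof}
We may assume $k=\bar k$. Write $x=(u,h)$ and $x'=(u',h')$ in orthonormal coordinates in which the two planes are $h=0$ and $h'=0$. The three equations say that $u'$ is an invertible affine function of $u$ and that $h'^2-h^2\in k[u]$. In particular $x$ is a generic point of $\El$ over $k$, and the two coordinates of $u$ are algebraically independent.

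Solving the equation of the ellipsoid gives
\[
h=m+r,\quad r^2=D,\qquad h'=m'+r',\quad r'^2=D'.
\]
Here $D,D'\in k[u]$ are irreducible quadratic polynomials, which define the outlines of $\El$. The polynomials $m,m'\in k[u]$ are affine. They are non-zero because the planes are not planes of symmetry.

From $h'^2-h^2\in k(u)$ we get $m'r'=mr+c$ with $c\in k(u)$. Squaring shows that $c=0$, because $r\notin k(u)$. Hence $m^2D=m'^2D'$, and by unique factorization $r'$ is a constant multiple of $r$. So $x'$ is an invertible affine function of $x$ with coefficients in $k$. Since $x$ is generic over $k$, Lemma \ref{lem:affine} applies.
\end{proof}

A vertex of degree four will lead to a curve of compatible points. The affine maps in the next lemma are finite counterparts of the deformations in Proposition \ref{prop:star}. They are the maps of Ivory's theorem, whose role for bipartite frameworks is explained in \cite{Stachel}.

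\begin{definition}
A \textbf{sliding curve} is an irreducible algebraic curve $\Lambda\subset\El\times\El$ with infinitely many real points, subject to two conditions. It does not lie in the graph of an element of $\Gamma$. Its points are all compatible with four fixed points $(a_i,a_i')$, where both $(a_i)$ and $(a_i')$ are affinely independent. We denote by $d(\Lambda)$ the transcendence degree of its smallest field of definition.
\end{definition}

\begin{lemma}\label{lem:curves}
A sliding curve has the form $\Lambda=\{(x,Bx+\beta):x\in C\}$ with $B$ invertible, and one of the following holds.
\begin{enumerate}
\item The curve $C$ is an ellipse and $d(\Lambda)\le5$.
\item The curve $C$ is a quartic spanning $\R^3$, and the quadrics vanishing on it form a two-dimensional space.
\end{enumerate}
Suppose that $\Lambda,\Lambda^*$ are of type (2) and that each point of $\Lambda$ is compatible with each point of $\Lambda^*$. Then either one of them has $d\le5$, or both are the graph of a Euclidean isometry $g\notin\Gamma$ over $\El\cap g^{-1}\El$.
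\end{lemma}
\begin{proof}
Subtracting the four equations from each other gives $x'=Bx+\beta$ with $B$ invertible. The quadrics $F(Bx+\beta)$ and $|x-a_1|^2-|Bx+\beta-a_1'|^2$ vanish on $C$. By Lemma \ref{lem:affine} they are not both multiples of $F$. So $C$ has bidegree at most $(2,2)$ on the complex projective quadric. Complex conjugation preserves $C$ and exchanges the two rulings. Hence the bidegree is $(1,1)$ or $(2,2)$, which gives the two types.

In type (1), parametrize $\Lambda$ by
\[
x=c+e_1\cos\theta+e_2\sin\theta,\qquad x'=c'+e_1'\cos\theta+e_2'\sin\theta,\qquad e_1\perp e_2 .
\]
The second harmonics of $|x-a_1|^2=|x'-a_1'|^2$ give $e_1'\perp e_2'$ and $|e_1|^2-|e_2|^2=|e_1'|^2-|e_2'|^2$. If this number is non-zero, $\Lambda$ is determined up to finitely many choices by two plane sections with equal focal distance. Such pairs depend on five parameters. If it is zero, both sections are circles. Each depends on one parameter, and so does the map between them.

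Now let $\Lambda,\Lambda^*$ be compatible and of type (2), with affine maps $Bx+\beta$ and $B^*y+\beta^*$. Taking mixed differences of $|x-y|^2=|x'-y'|^2$ gives $B^*=B^{-T}$. If both maps preserved $\El$, then $B^TAB=A=B^{-1}AB^{-T}$. Then $B^T$ would commute with $A^2$, so $B\in\Gamma$ and $\beta=0$, which is excluded. We may therefore assume that $Bx+\beta$ does not preserve $\El$. Then $\Lambda$ is determined by $(B,\beta)$, and for a fixed $(y,y')\in\Lambda^*$ there are $\lambda,\lambda'$ with
\[
|x-y|^2-|Bx+\beta-y'|^2=\lambda F(x)-\lambda'F(Bx+\beta).
\]
Put $P=I-\lambda A$ and $P'=I-\lambda'A$. Comparing quadratic and linear terms gives
\begin{equation}\label{eq:ivory}
P=B^TP'B,\qquad \beta^*=P'\beta .
\end{equation}
If the second map does not preserve $\El$, we get in the same way $R=B^{-1}R'B^{-T}$ and $\beta=R'\beta^*$, with $R=I-\kappa A$ and $R'=I-\kappa'A$. If it preserves $\El$, then $\beta^*=0$ and the first of these equations holds with $R=R'=A$. In both cases
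\begin{equation}\label{eq:similar}
PR=B^T(P'R')B^{-T}.
\end{equation}

The matrices $PR$ and $P'R'$ are polynomials of degree at most two in $A$. They can be scalar only if $P=R=P'=R'=I$. In that case $B$ is orthogonal and $\beta^*=\beta$, which is the second alternative.

Otherwise both diagonal matrices in \eqref{eq:similar} have a simple eigenvalue. After permuting rows and columns, $B$ is therefore block diagonal with blocks of sizes one and two. Since $P'$ has at most one zero eigenvalue, the solutions $B$ of \eqref{eq:ivory} with this shape depend on at most two parameters for given $\lambda,\lambda'$. Finally $\beta$ lies in the kernel of $P'$ or in the kernel of
\[
R'P'-I=A\big(\lambda'\kappa'A-(\lambda'+\kappa')I\big),\qquad(\lambda',\kappa')\neq(0,0).
\]
So $\beta$ lies on a coordinate axis. Altogether $d(\Lambda)\le 2+2+1$.
\end{proof}

\section{Global rigidity}\label{sec:global}

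A circuit other than $K_5$ is connected, contains no $K_5$ and has $2|V|+1$ edges. Theorem \ref{thm:local} enters through the following consequence of the Jacobian criterion.
\begin{itemize}
\item[$(*)$] Suppose that a set of edges remains sparse when two loops are added at each vertex of a set $X$. Then at a generic realization its squared lengths are algebraically independent over the coordinates of the vertices in $X$.
\end{itemize}

\begin{proposition}\label{prop:circuit}
Let $G=(V,E)$ be a circuit with at least seven vertices. Let $f$ be a generic realization on $\El$, and let $\tilde f$ be a realization on $\El$ with the same edge lengths. Then $\tilde f_i\in\Gamma f_i$ for every $i\in V$.
\end{proposition}
\begin{proof}
By $(*)$ the edge lengths have transcendence degree $2|V|$. So $\tilde f$ is generic and algebraic over $f$. Put $z_i=(f_i,\tilde f_i)$. Call $X\subset V$ \emph{closed} if $\tilde f|_X$ is algebraic over $f|_X$. Unions of closed sets are closed, and the set of all $i$ with $\tilde f_i\in\Gamma f_i$ is closed. Suppose that this set is not $V$. In its complement choose a minimal non-empty set $Y$ such that $V\setminus Y$ is closed. All degrees are at least three, so Lemma \ref{lem:three} shows that $|Y|\geq2$.

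\emph{Step 1: almost all vertices of $Y$ have degree four.} For $Y'\subset Y$, let $e(Y')$ count the edges within $Y'$ and the edges from $Y'$ to $V\setminus Y$. We claim that
\begin{equation}\label{eq:slack}
e(Y')\le 2|Y'|-1\qquad\text{for }\emptyset\neq Y'\subsetneq Y .
\end{equation}
Take a minimal $Y'$ violating this, and choose $2|Y'|$ of its edges. They satisfy $(*)$ with $X=V\setminus Y$. Applied to $\tilde f$, this shows that $(V\setminus Y)\cup Y'$ is closed, contrary to the choice of $Y$.

Write $e(Y)=2|Y|+t$. Since $G$ is a circuit, $t\geq1$. By \eqref{eq:slack} for the sets $Y\setminus\{v\}$ and $\{v\}$, every $v\in Y$ satisfies $t+3\le\deg v\le|Y|$. Let $j$ be the number of edges leaving $Y$. The degrees in $Y$ add up to $4|Y|+2t-j$. Thus $(t-1)(t+3)\le(t-1)|Y|\le 2t$, which forces $t=1$ and
\begin{equation}\label{eq:excess}
\sum_{v\in Y}(\deg v-4)=2-j .
\end{equation}
Call the vertices of degree four in $Y$ \emph{regular}. By \eqref{eq:excess} regular vertices exist, and at most two other vertices of $G$ are adjacent to them.

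\emph{Step 2: regular vertices lie on sliding curves.} Let $v$ be regular and let $k_v$ be generated by all $z_i$ with $i\neq v$. We have $e(Y\setminus\{v\})=2(|Y|-1)-1$. By \eqref{eq:slack} and $(*)$, the field $k_v$ has transcendence degree at most $2|V|-1$. Hence $\td(z_v/k_v)\geq1$, and equality holds by Lemma \ref{lem:three}. The locus of $z_v$ over $\bar k_v$ is therefore a sliding curve $\Lambda_v$. Its points are compatible with $z_w$ for all $w\in N(v)$.

Let $L_v$ be the algebraic closure in $\R$ of the smallest field of definition of $\Lambda_v$. We claim that
\begin{equation}\label{eq:oncurves}
\td(z_w/L_v)\le1\qquad\text{for } w\in N(v)\cup\{v\}.
\end{equation}
This is clear for $w=v$. Since $L_v$ is real closed, $\Lambda_v$ has infinitely many points over $L_v$. All but finitely many avoid the coordinate planes in both factors, because $f_v$ and $\tilde f_v$ do. If \eqref{eq:oncurves} failed, we could apply Lemma \ref{lem:three} to triples of these points. It would put $\Lambda_v$ into the graph of the unique $\gamma\in\Gamma$ with $\tilde f_w=\gamma f_w$, which is impossible.

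Let $v,w$ be adjacent regular vertices, and let $k_{vw}$ be generated by all $z_i$ with $i\neq v,w$. Lemma \ref{lem:three}, applied to the three remaining neighbors, shows that $z_v$ and $z_w$ each have transcendence degree one over $k_{vw}$. So $\Lambda_v$ and $\Lambda_w$ are defined over $\bar k_{vw}$. As $\td(z_v/k_v)=1$, the pair $(z_v,z_w)$ is a generic point of $\Lambda_v\times\Lambda_w$. Hence each point of $\Lambda_v$ is compatible with each point of $\Lambda_w$. Moreover $L_v\subset\bar k_{vw}$, so by \eqref{eq:oncurves} the curve $\Lambda_w$ is defined over $L_v$. By symmetry $L_v=L_w$.

\emph{Step 3: components of regular vertices are small.} Let $K$ be a connected component of the graph spanned by the regular vertices. Let $W$ consist of $K$ and all its neighbors, so that $|W|\geq5$ and $|W\setminus K|\le2$. The field $L=L_v$ is the same for all $v\in K$. By \eqref{eq:oncurves},
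\begin{equation}\label{eq:dimension}
2|W|=\td(f|_W)\le\td(L,z|_W)\le\td(L)+|W| .
\end{equation}

Suppose that $|W|\geq6$. Then $d(\Lambda_v)\geq6$ for all $v\in K$. By Lemma \ref{lem:curves}, these curves are all the graph of one isometry $g$ over $\El\cap g^{-1}\El$. Since this intersection spans $\R^3$, we have $\tilde f=g\circ f$ on $W$. Thus $|W|=\td(L)=\td(g)=6$, and equality holds throughout \eqref{eq:dimension}. In particular $W$ is closed, so $Y\subset W$ by the choice of $Y$.

If there is $w\in W\setminus Y$, the equation $g(f_w)=\tilde f_w$ leaves at most three parameters for $g$ over the field of $f|_{V\setminus Y}$. The points of $f|_Y$ lie on a curve determined by $g$, so $2|Y|\le3+|Y|$. This contradicts $|Y|\geq|K|\geq4$.

Hence $W=Y$. Since $G$ is connected and has at least seven vertices, there is an edge $yw$ with $y\in Y$ and $w\notin Y$. Equality in \eqref{eq:dimension} gives $\td(g,f_y)=7$, and therefore $\td(z_y)=4$. Both $Y$ and its complement are closed, so $z_y$ is a generic point of $\El\times\El$ over the field of $z_w$. Then $z_y$ and $z_w$ cannot be compatible. This contradiction shows that $|W|=5$.

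\emph{Step 4: conclusion.} Each vertex of $K$ is adjacent to all other vertices of $W$. As there is no $K_5$, we have $|K|=3$, and $W\setminus K$ consists of two non-adjacent vertices $x,y$. Both have three neighbors in $Y$, and $j\le2$, so both lie in $Y$. By \eqref{eq:excess} they have degree five, all other vertices of $Y$ are regular, and $j=0$. Every component of regular vertices thus consists of three neighbors of $x$, and $x$ has no further neighbors. So three divides $\deg x=5$, which is absurd.
\end{proof}

For necessity we adapt Hendrickson's argument \cite{Hendrickson,JMN}. We keep all the edges and release one vertex from the surface.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $f$ be generic and $n=|V|\geq7$. If an isometry $g\notin\Gamma$ mapped all points of $f$ into $\El$, they would lie on the curve $\El\cap g^{-1}\El$. This would give $2n=\td(f)\le6+n$. So the realizations on $\El$ congruent to $f$ are exactly those in $\Gamma f$.

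Assume that $G$ satisfies the stated conditions, and let $\tilde f$ have the same edge lengths as $f$. Proposition \ref{prop:circuit} gives $\tilde f_i=\gamma_if_i$ with $\gamma_i\in\Gamma$. Along an edge we get $\langle f_i,\gamma_i\gamma_jf_j\rangle=\langle f_i,f_j\rangle$, so $\gamma_i=\gamma_j$ by genericity. Since $G$ is connected, $\tilde f\in\Gamma f$.

Conversely, let $f$ be globally rigid. Then $G$ is connected, for otherwise we could reflect one component. Also $\Phi(G)=0$ by the constant rank theorem. Choose a sparse spanning subgraph $G_0$ with $2n$ edges. Suppose that a vertex $v$ lies in no circuit with at least seven vertices. Let
\[
\Sigma\subset\El^{V\setminus\{v\}}\times\R^3
\]
be the set of configurations in which $v$ is free in space and the edges of $G_0$ have the same lengths as in $f$. These $2n$ lengths are algebraically independent, so they form a regular value. Hence $\Sigma$ is a compact analytic manifold of dimension one. The group $\Gamma$ acts freely on it, since configurations in a coordinate plane depend on only $n+1$ parameters. Let $\Sigma_0$ be the component containing $f$.

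Every other edge $e$ of $G$ has constant length on $\Sigma_0$. By analyticity it suffices to check this near $f$. Let $C$ be the circuit in $G_0+e$. If $C$ avoids $v$, the claim follows from the constant rank theorem on $\El$. Otherwise $C$ is $K_5$, or it has six vertices and thirteen edges. In both cases $C-e$ has $3|V(C)|-6$ edges. Their strains are independent on tangent deformations, and hence on all deformations. So $C-e$ is infinitesimally rigid in $\R^3$, and the claim follows.

The function $\tilde f\mapsto F(\tilde f_v)$ on $\Sigma_0$ has a simple zero at $f$, because $\Phi(G_0)=0$. It descends to the quotient of $\Sigma_0$ by its stabilizer in $\Gamma$. This quotient is a circle, so there is a second zero on it. That zero is a realization on $\El$ with the same edge lengths as $f$ and outside $\Gamma f$, a contradiction.
\end{proof}

\section{Examples}

\begin{example}
Every connected $4$-regular graph other than $K_5$ is sparse. It is therefore minimally rigid on every asymmetric surface. The graph $K_5$ keeps one degree of freedom and slides along the surface as a rigid body.
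\end{example}

\begin{example}\label{ex:bowtie}
Let $G$ consist of two copies of $K_5$ with one common vertex. Deleting any edge from each copy leaves a sparse graph with nine vertices and eighteen edges. So $G$ is connected and remains rigid on $\El$ after the removal of any edge. These are the necessary conditions of \cite{JMN}. However, the only circuits of $G$ are the two copies of $K_5$. By Theorem \ref{thm:global}, no generic realization of $G$ on $\El$ is globally rigid.
\end{example}

\begin{example}
Two disjoint octahedra joined by a single edge form a circuit with twelve vertices. Although this graph has a bridge, all its generic realizations on $\El$ are globally rigid.
\end{example}

\section{Discussion}

Both characterizations can be tested in polynomial time. The count in the definition of sparse graphs is a bipartite matching condition, and copies of $K_5$ can be enumerated. By Theorem \ref{thm:local} the sparse graphs form a matroid, so a largest sparse subgraph $G_0$ is found greedily. The necessity proof for Theorem \ref{thm:global} uses only the circuits in the graphs $G_0+e$. Hence only these have to be inspected.

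Theorem \ref{thm:local} assumes nothing about the surface beyond analyticity, connectedness and the absence of continuous symmetry. In contrast, the proof of Theorem \ref{thm:global} uses the equation of the ellipsoid throughout Section \ref{sec:ellipsoid}. The number seven in its statement has a general reason, since a rigid body has six degrees of freedom with which to place its vertices on a surface. This suggests the following.

\begin{conjecture}
The criterion of Theorem \ref{thm:global} holds on every smooth, compact, irreducible algebraic surface that is asymmetric.
\end{conjecture}

Proposition \ref{prop:star} remains valid in $\R^d$ for stars with $d+1$ edges. On a hypersurface in $\R^4$, however, an independent graph may have all degrees equal to six. It would be interesting to know whether scale factors on quadrics can still control such vertices.

\end{document}
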